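\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vt}{Vt}
\DeclareMathOperator{\Ed}{Ed}
\DeclareMathOperator{\Nbhd}{Nbhd}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cyc}{\mathbf{Cyc}}
\newcommand{\cstar}{\mathord{\bigstar}}
\newcommand{\pin}[1]{\langle #1\rangle}

\title{A direct proof of the nerve theorem for colored cyclic operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hackney, Robertson and Yau identified colored cyclic operads with the presheaves on a category $\Xi$ of unrooted trees that satisfy a Segal condition or, equivalently, have unique fillers for inner horns.
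We give a short proof of this theorem from the definitions.
It does not use the dendroidal nerve theorem, the comparison of $\Xi$ with rooted trees, or the Reedy structure on $\Xi$.
\end{abstract}

\maketitle

An operation in a cyclic operad \cite{GK} can be pictured as a vertex with legs, any one of which may serve as the output.
Permuting and composing operations changes the list of their legs in a predictable way.
For lists $u=(u_0,\dots,u_k)$ and $w=(w_0,\dots,w_\ell)$, a permutation $\sigma$ in the group $\Sigma_k^+$ of permutations of $\{0,\dots,k\}$, and an index $1\le i\le k$ with $u_i=w_0$, put
\begin{align*}
 u\sigma&=(u_{\sigma(0)},\dots,u_{\sigma(k)}),\\
 u\circ_i w&=(u_0,\dots,u_{i-1},w_1,\dots,w_\ell,u_{i+1},\dots,u_k).
\end{align*}
Let $\Sigma_k\subseteq\Sigma_k^+$ be the stabilizer of $0$, and let $\tau\in\Sigma_k^+$ be the cycle $j\mapsto j+1$.
The following is \cite[Definition 0.1]{HRY}, with the operad axioms written out.

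\begin{definition}\label{def:cyc}
A (colored) \emph{cyclic operad} $O$ has a set of colors and, for each $n\ge0$, a right $\Sigma_n^+$-set $O_n$ of operations.
Each $f\in O_n$ has a \emph{profile}, which is a list of colors $(c_0,\dots,c_n)$ with the output first.
There are identities $\id_c$ of profile $(c,c)$, and there is a composite $g\circ_i f$ whenever the profiles of $g$ and $f$ can be composed at $i$.
The profiles of $f\sigma$ and $g\circ_i f$ are given by the formulas above.
For $g\in O_k$ and $f\in O_\ell$, the following hold whenever they make sense.
\begin{enumerate}
\item[(U)] $\id\circ_1f=f$ and $g\circ_i\id=g$.
\item[(E)] $(g\sigma)\circ_i(f\rho)=(g\circ_{\sigma(i)}f)\pi$ for $\sigma\in\Sigma_k$ and $\rho\in\Sigma_\ell$, where $\pi$ is the usual block permutation, the one for which this is an identity of lists.
\item[(A)] $(g\circ_if)\circ_{i+j-1}h=g\circ_i(f\circ_jh)$ for $1\le j\le\ell$, and\\
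$(g\circ_if)\circ_{j+\ell-1}h=(g\circ_jh)\circ_if$ for $i<j\le k$.
\item[(C)] $(g\circ_if)\tau=(g\tau)\circ_{i-1}f$ for $i\ge2$, and $(g\circ_1f)\tau=(f\tau)\circ_\ell(g\tau)$ for $\ell\ge1$.
\end{enumerate}
Morphisms in the category $\Cyc$ are maps of colors and operations that preserve all of this structure.
\end{definition}

Hackney, Robertson and Yau defined a category $\Xi$ of unrooted trees and a nerve functor $N_c\colon\Cyc\to\Set^{\Xi^{op}}$.
Their nerve theorem \cite[Theorem 6.7]{HRY}, which is Theorem~\ref{thm:main} below, says that $N_c$ is fully faithful and describes its essential image in two ways: by Segal cores and by inner horns.
They reduce it to the dendroidal nerve theorem of Moerdijk--Weiss \cite[Proposition 5.3 and Theorem 6.1]{MW} and Cisinski--Moerdijk \cite[Corollary 2.6]{CM}.
The reduction requires a theory of rooting morphisms of $\Xi$, a generalized Reedy structure, the Eilenberg--Zilber property, and a computation of left Kan extensions of horns.

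We use none of these results, dendroidal or cyclic.
Our proof rests on two observations.
First, \emph{every axiom in Definition~\ref{def:cyc} is an identity of lists}, and therefore holds for subtrees of a tree with ordered legs.
The Segal condition lets us place the operations occurring in an axiom on the vertices of a single tree, so one argument verifies all of the axioms for a Segal presheaf.
Second, the faces of a tree that lie outside its Segal core come in pairs, and adjoining a pair amounts to filling an inner horn.
One such filtration gives both implications between the Segal condition and the horn condition.

Several of the ingredients have precedents.
Composing operations along an unrooted tree goes back to \cite{GK}; see also \cite{CO} and \cite[Appendix A]{Hac}.
We include a proof that this is well defined (Proposition~\ref{prop:complete}), although it is needed only to construct $N_c$.
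A modular operad is built directly from a Segal presheaf in \cite[\S3.1]{HRY20}, and Strumila \cite{Str} compares the Segal and strict inner Kan conditions for graphical sets.
Our filtration condenses the two inductions in \cite[Propositions 2.4 and 2.5]{CM}.
The device of pairing faces appears in the work of Moss \cite{Moss} on simplicial sets and, for rooted trees, in that of Ba\v{s}i\'c \cite{Bas} and Bonventre--Pereira \cite[\S3]{BP}.
There is also a nerve theorem for cyclic operads with an involution on their colors; see \cite[\S4]{DH}, which refers to Weber \cite{Web} and Elliott \cite{Ell}.
It concerns a different category of trees, which, unlike $\Xi$, is a full subcategory of the relevant category of cyclic operads.

\subsection*{Overview}
The first section recalls $\Xi$ and introduces the operations on subtrees.
The second describes the nerve in these terms.
In the third we show that Segal presheaves are equivalent to cyclic operads, and in the fourth we treat inner horns and conclude.

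\subsection*{Notational conventions}
We write $\Xi[S]$ for the presheaf represented by $S$.
For a presheaf $X$ and a morphism $\phi\colon R\to S$, the restriction map is $\phi^*\colon X_S\to X_R$.

\section{The unrooted tree category \texorpdfstring{$\Xi$}{Xi}}

In this section we recall the objects and morphisms of $\Xi$.
We then show that subtrees with ordered legs can be permuted and composed, and that both operations are represented by morphisms.

\begin{definition}
A \emph{tree} $S$ consists of finite sets $\Vt(S)$ and $\Ed(S)$ of vertices and edges, and a subset $\Nbhd(v)\subseteq\Ed(S)$ for each vertex $v$.
Each edge lies in at most two neighborhoods; it is \emph{inner} if it lies in two, and is a \emph{leg} otherwise.
We identify $S$ with the graph on $\Vt(S)\sqcup\Ed(S)$ in which $v$ is joined to the elements of $\Nbhd(v)$.
This graph must be connected and acyclic, and $S$ must have a leg.
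The legs and each neighborhood are equipped with orderings.

A \emph{subtree} is a nonempty connected subset $T\subseteq S$ that contains $\Nbhd(v)$ whenever it contains $v$.
Its \emph{boundary} $\partial T$ is the unordered list of its legs, except that $\partial\{e\}=(e,e)$ for a single edge $e$.
\end{definition}

A subtree does have a leg, since otherwise connectedness would force it to be all of $S$.
If two subtrees meet, their union and intersection are subtrees.

\begin{definition}\label{def:xi}
A morphism $\phi\colon R\to S$ of $\Xi$ is a pair of functions, both written $\phi$, taking edges to edges and subtrees to subtrees, such that
\begin{enumerate}
\item[(M1)] $\partial\phi(T)=\phi(\partial T)$ as unordered lists, and
\item[(M2)] $\phi(T\cap T')=\phi(T)\cap\phi(T')$ and $\phi(T\cup T')=\phi(T)\cup\phi(T')$ whenever $T$ and $T'$ meet.
\end{enumerate}
Composition is composition of functions.
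\end{definition}

These are the complete morphisms of \cite[Definition 1.12]{HRY}.
They ignore the orderings, so we may choose orderings arbitrarily when we construct a tree.
By (M1) we have $\phi(\{e\})=\{\phi(e)\}$.
For nested pairs of subtrees, (M2) says exactly that $\phi$ preserves inclusions.

\begin{example}
The tree $\eta$ is a single edge, and morphisms $\eta\to S$ are the same as edges of $S$.
The star $\cstar_{n+1}$ has one vertex, with edges $0,\dots,n$.
Each vertex $v$ of a tree spans a subtree $\cstar_v=\{v\}\cup\Nbhd(v)$.
For $1\le i\le k$ and $\ell\ge0$, the tree $Z^i_{k,\ell}$ has two vertices $a$ and $b$, with $k+1$ and $\ell+1$ edges respectively, in which edge $i$ of $a$ is edge $0$ of $b$.
\end{example}

\begin{definition}
A \emph{pinned subtree} $u$ of $S$ is a subtree $T_u$ together with an ordering $(u_0,\dots,u_n)$ of $\partial T_u$.
\begin{itemize}
\item An edge $e$ gives the pinned subtree $1_e$, with list $(e,e)$. A vertex $v$ gives $\pin v$, which is $\cstar_v$ with the ordering of $\Nbhd(v)$.
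\item For $\sigma\in\Sigma_n^+$, we obtain $u\sigma$ by permuting the list.
\item We call $u$ and $w$ \emph{composable at} $i\ge1$ if $u_i=w_0$ and $T_u\cap T_w=\{w_0\}$. Then $u\circ_iw$ is the subtree $T_u\cup T_w$ with the composite list.
\end{itemize}
\end{definition}

The composite list does order $\partial(T_u\cup T_w)$.
This is clear if either subtree is an edge.
Otherwise $w_0$ becomes inner in the union, while any other edge of one subtree touches no vertex of the other, and so remains a leg or an inner edge as before.
By (M1) and (M2), a morphism $\phi$ carries pinned subtrees to pinned subtrees, and
\begin{equation}\label{eq:preserve}
 \phi(1_e)=1_{\phi(e)},\qquad \phi(u\sigma)=\phi(u)\sigma,\qquad \phi(u\circ_iw)=\phi(u)\circ_i\phi(w).
\end{equation}

\begin{remark}\label{rmk:lists}
Substitute pinned subtrees for the operations in any axiom of Definition~\ref{def:cyc}, and the appropriate $1_e$ for $\id$.
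If both sides are defined, then they are equal.
Indeed, both have the union of the given subtrees as their underlying subtree, and they have the same list.
\end{remark}

\begin{lemma}\label{lem:represent}
Let $S$ be a tree.
\begin{enumerate}[(a)]
\item If $v$ is the vertex of $\cstar_{n+1}$, then $\phi\mapsto\phi\pin v$ is a bijection from the morphisms $\cstar_{n+1}\to S$ to the pinned subtrees of $S$ with $n+1$ entries.
\item If $u=(u_0,\dots,u_k)$ and $w=(w_0,\dots,w_\ell)$ are composable at $i$, there is a morphism $\phi\colon Z^i_{k,\ell}\to S$ with $\phi\pin a=u$ and $\phi\pin b=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subtrees of a star are its edges and the star itself.
A morphism out of it is therefore determined by $u=\phi\pin v$.
Conversely, $j\mapsto u_j$ and $\cstar_{n+1}\mapsto T_u$ preserve boundaries and inclusions, which suffices because subtrees that meet are nested.

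For (b), map the edges according to the two lists, and send $\cstar_a$, $\cstar_b$ and the whole tree to $T_u$, $T_w$ and $T_u\cup T_w$.
This preserves boundaries and inclusions.
The only subtrees that meet without being nested are $\cstar_a$ and $\cstar_b$, and for these (M2) holds by composability.
\end{proof}

From now on we identify pinned subtrees with morphisms out of stars.
Then $\phi(u)=\phi\circ u$, and $1_e$ is the composite $\cstar_2\to\eta\xrightarrow{e}S$.
Likewise $u\sigma=u\circ\sigma$, where $\sigma$ acts on the star by permuting its edges.
If $X$ is a presheaf and $x\in X_S$, we write
\[
 x(e)=e^*x\in X_\eta,\qquad x(u)=u^*x\in X_{\cstar_{n+1}}.
\]

\begin{definition}\label{def:segal}
The \emph{Segal core} $\Sc[S]\subseteq\Xi[S]$ is the union of the subobjects $\Xi[\cstar_v]$ for $v\in\Vt(S)$, with $\Sc[\eta]=\Xi[\eta]$.
A presheaf $X$ is \emph{Segal} if $X_S\to\hom(\Sc[S],X)$ is bijective for all $S$.
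\end{definition}

A morphism $\phi\colon R\to S$ factors through a subtree just when $\phi(R)$ is contained in that subtree.
So two of the $\Xi[\cstar_v]$ intersect in $\Xi[\{e\}]$ if their vertices share the edge $e$, and are disjoint otherwise.
Hence $X$ is Segal exactly when elements $x\in X_S$ correspond bijectively to families of values $x(e)$ and $x\pin v$ that are compatible, meaning that each $x\pin v$ restricts to $x(e)$ on every $e\in\Nbhd(v)$.

\section{The nerve of a cyclic operad}

Here we describe the nerve as the presheaf of functions from pinned subtrees to operations that respect identities, permutations and composition.

\begin{definition}
A \emph{decoration} of $S$ by a cyclic operad $O$ assigns a color $x(e)$ to each edge, and an operation $x\pin v$ to each vertex, whose profile is the list of colors of $\pin v$.
A \emph{complete decoration} assigns colors to the edges, and an operation $x(u)$ of profile $(x(u_0),\dots,x(u_n))$ to every pinned subtree $u$, so that
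\begin{equation}\label{eq:rules}
 x(1_e)=\id_{x(e)},\qquad x(u\sigma)=x(u)\sigma,\qquad x(u\circ_iw)=x(u)\circ_ix(w).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:complete}
Every decoration extends uniquely to a complete decoration.
\end{proposition}
\begin{proof}
We define $x$ on the pinnings of a subtree $T$ by induction on its number of vertices; at each stage the values are forced by \eqref{eq:rules}.
For an edge we must check that $t=\id_c\tau$ equals $\id_c$.
Since $\tau^2=1$, axioms (U) and (C) give
\[
 \id_c=t\tau=(\id_c\circ_1t)\tau=(t\tau)\circ_1(\id_c\tau)=\id_c\circ_1t=t.
\]
If $T$ has a vertex, then the permutations act simply transitively on its pinnings, so a value at one pinning determines a unique equivariant function on all of them.
This defines $x$ on stars.
The last rule in \eqref{eq:rules} holds by (U) if $T_u$ or $T_w$ is an edge.

Now let $T$ have at least two vertices.
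A \emph{splitting} of $T$ is a triple $(u,i,w)$, composable at $i$, such that $T_u\cup T_w=T$ and neither piece is an edge.
It arises by cutting $T$ at the inner edge $w_0$, and we call the leg $u_0$ of $T$ its \emph{root}.
Any inner edge and any root can occur.
A splitting determines the equivariant function with value $x(u)\circ_ix(w)$ at $u\circ_iw$, and it remains to show that all splittings determine the same function.
In each step below we apply one axiom twice, to pinned subtrees (Remark~\ref{rmk:lists}) and to their values in $O$, using \eqref{eq:rules} for smaller subtrees.
\begin{enumerate}
\item \emph{Same cut and same root.}
The two splittings have the form $(u\sigma,i,w\rho)$ and $(u,\sigma(i),w)$ with $\sigma$ and $\rho$ fixing $0$. Apply (E).
\item \emph{Same cut and different roots $r,r'$.}
By (1) we may use any splitting $(u,i,w)$ with this cut and root $r$.
If $r'\in T_u$, arrange that $u_1=r'$, so $i\ge2$; then $(u\tau,i-1,w)$ has root $r'$.
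If $r'\in T_w$, arrange that $i=1$ and $w_1=r'$; then $(w\tau,\ell,u\tau)$ has root $r'$, where $w_\ell$ is the last entry of $w$.
In both cases apply (C).
\item \emph{Different cuts.}
By (2) we may use one root $r$ for both.
Making both cuts gives a chain of three pieces; pin each one starting from its leg nearest to $r$.
The two orders of reassembling the pieces give a splitting at each cut.
They are the two sides of the first equation of (A) if $r$ lies in an end piece, and of the second if $r$ lies in the middle piece.\qedhere
\end{enumerate}
\end{proof}

We can now recall the nerve from \cite[\S5]{HRY}.
Let $C(S)$ be the cyclic operad with color set $\Ed(S)$ that is freely generated by the vertices of $S$, where the profile of $v$ is the list of $\pin v$.
A pinned subtree $u$ names an operation $[u]$ of $C(S)$, the composite of the generators along $u$; that is, $u\mapsto[u]$ is the complete decoration extending $\pin v\mapsto v$.
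For $\phi\colon R\to S$, the map $C(\phi)$ is $\phi$ on colors and sends $v$ to $[\phi\pin v]$.
The \emph{nerve} of $O$ is
\[
 N_c(O)_S=\Cyc(C(S),O).
\]

By freeness, $N_c(O)_S$ is the set of decorations of $S$, or equivalently the set of complete decorations.
In the second description
\begin{equation}\label{eq:nerve}
 (\phi^*x)(u)=x(\phi(u)),
\end{equation}
because the right side is a complete decoration by \eqref{eq:preserve} and the two sides agree on edges and on each $\pin v$.
In the first description, $N_c(O)_\eta$ is the set of colors, $N_c(O)_{\cstar_{n+1}}=O_n$, and $N_c(O)$ is visibly Segal.
Under these identifications, \eqref{eq:nerve} shows that our two uses of the notation $x(u)$ agree.

\section{Segal presheaves are cyclic operads}

In this section we invert the nerve on Segal presheaves.
The structure maps are chosen so that \eqref{eq:rules} holds for every element of the presheaf, and the axioms then follow from Remark~\ref{rmk:lists}.

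\begin{proposition}\label{prop:equivalence}
The nerve is an equivalence from $\Cyc$ to the full subcategory of Segal presheaves.
\end{proposition}
\begin{proof}
Let $X$ be Segal.
Define $O^X$ to have color set $X_\eta$ and operations $O^X_n=X_{\cstar_{n+1}}$, where $f$ has profile $(f(0),\dots,f(n))$.
Put $f\sigma=\sigma^*f$, and let $\id_c$ be the restriction of $c$ along $\cstar_2\to\eta$.
Given $g\in O^X_k$ and $f\in O^X_\ell$ with $g(i)=f(0)$ and $i\ge1$, there is a unique $z\in X_{Z^i_{k,\ell}}$ with $z\pin a=g$ and $z\pin b=f$.
Set
\[
 g\circ_if=z\bigl(\pin a\circ_i\pin b\bigr).
\]
All of these operations have the required profiles.

We claim that \emph{every $x\in X_S$ satisfies the rules} \eqref{eq:rules}.
The first two hold because $1_e$ factors through $\eta$ and $u\sigma=u\circ\sigma$.
For the third, take $\phi$ as in Lemma~\ref{lem:represent}(b).
The element $z$ that defines $x(u)\circ_ix(w)$ is $\phi^*x$, so by \eqref{eq:preserve}
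\[
 x(u)\circ_ix(w)=(\phi^*x)\bigl(\pin a\circ_i\pin b\bigr)=x(u\circ_iw).
\]

Now consider any instance of an axiom.
Form a tree $S$ with one vertex for each of the operations $g,f,h$ that occurs, joined as the axiom composes them.
This is a star for (U), a two-vertex tree for (E) and (C), and a three-vertex tree for (A).
By the Segal condition, some $x\in X_S$ takes the given operations as its values $x\pin v$.
Replacing each operation by the corresponding $\pin v$ turns the two sides of the axiom into pinned subtrees of $S$, and these are equal by Remark~\ref{rmk:lists}.
Applying $x$ and using \eqref{eq:rules} gives the axiom in $O^X$.
Thus $O^X$ is a cyclic operad.
A map of Segal presheaves commutes with all restrictions, so $X\mapsto O^X$ is a functor.

By the claim, each $x\in X_S$ gives a complete decoration $u\mapsto x(u)$.
By \eqref{eq:nerve} this defines a map of presheaves $X\to N_c(O^X)$, natural in $X$.
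It is bijective on $\eta$ and on stars, and both presheaves are Segal, so it is an isomorphism.
Conversely, if $P$ is a cyclic operad, then $O^{N_c(P)}$ has the same colors and operations as $P$, naturally in $P$.
It has the same identities, actions and compositions, by \eqref{eq:rules}.
\end{proof}

\section{Inner horns and the nerve theorem}

It remains to compare Segal cores with inner horns.
We first show that each morphism into a tree has a least face through which it factors, and then build a horn from the Segal core by adjoining faces in pairs.

A \emph{face} of $S$ is a pair $F=(T,E)$, where $T$ is a subtree and $E\subseteq\Ed(T)$ contains the legs of $T$.
Faces are ordered by inclusion in both entries.
We regard $F$ as the tree obtained from $T$ by contracting the edges not in $E$.
Its edge set is $E$, its vertices are the components of $T\setminus E$, and it has the same legs as $T$.

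Let $q\colon T\to F$ be the quotient map, whose fibers are connected.
A subtree of $T$ is a union of fibers exactly when all of its legs lie in $E$.
Thus $q^{-1}$ is a bijection from the subtrees of $F$ to the subtrees of $T$ with legs in $E$, and it preserves boundaries, unions and intersections.
Together with the inclusion of edges, it defines a monomorphism $F\to S$, so we may regard $\Xi[F]$ as a subobject of $\Xi[S]$.

\begin{lemma}\label{lem:support}
For $\phi\colon R\to S$, the pair $\supp\phi=\bigl(\phi(R),\phi(\Ed(R))\bigr)$ is a face of $S$, and $\phi$ lies in $\Xi[F]$ if and only if $\supp\phi\le F$.
\end{lemma}
\begin{proof}
The pair is a face because $\phi$ preserves inclusions and boundaries.
If $\phi$ factors through $F=(T,E)$, then clearly $\supp\phi\le F$.
Conversely, if $\supp\phi\le F$, then each $\phi(B)$ is a subtree of $T$ with legs in $E$, by (M1).
It is therefore $q^{-1}(\psi(B))$ for a unique subtree $\psi(B)$ of $F$.
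With $\psi=\phi$ on edges, (M1) and (M2) for $\psi$ follow from those for $\phi$, since $q^{-1}$ is injective and preserves boundaries, unions and intersections.
\end{proof}

Suppose that $S$ has an inner edge.
Up to isomorphism over $S$, the \emph{inner cofaces} of $S$ are the faces $(S,\Ed(S)\setminus e)$ with $e$ inner, and the \emph{outer cofaces} are the faces $(T,\Ed(T))$ where $T$ has one vertex fewer than $S$.
The \emph{inner horn} $\Lambda^e[S]$ is the union of the $\Xi[F]$ over all cofaces $F$ except the one contracting $e$.
Any proper subtree can be enlarged, one vertex at a time, to an outer coface.
Hence Lemma~\ref{lem:support} gives
\begin{equation}\label{eq:horn}
 \phi\notin\Lambda^e[S]\iff \supp\phi\text{ is }(S,\Ed(S))\text{ or }(S,\Ed(S)\setminus e).
\end{equation}

\begin{proposition}\label{prop:filtration}
The inclusion $\Sc[S]\subseteq\Lambda^e[S]$ is a finite composite of pushouts of inner horn inclusions of trees with fewer vertices than $S$.
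\end{proposition}
\begin{proof}
The Segal core consists of the morphisms whose support $(T,E)$ has at most one vertex in $T$.
For every subtree $T$ with at least two vertices, choose an inner edge $e_T$ of $T$, taking $e_S=e$.
The remaining faces are then partitioned into pairs
\[
 F=(T,E),\qquad F'=(T,E\setminus e_T),\qquad\text{where } e_T\in E.
\]
List the pairs as $(F_1,F_1'),\dots,(F_m,F_m')$, in order of the number of vertices of $T$ and then of the size of $E$, breaking ties arbitrarily.
The last one has $F_m=(S,\Ed(S))$.
Let $A_j$ consist of $\Sc[S]$ together with the morphisms whose support belongs to one of the first $j$ pairs.
Then $A_0=\Sc[S]$, and $A_{m-1}=\Lambda^e[S]$ by \eqref{eq:horn}.

Write $F_j=(T,E)$, and let $G\le F_j$ be a face other than $F_j$ and $F_j'$.
Either the subtree of $G$ has fewer vertices than $T$, or $G=(T,E')$ with $E'\cup\{e_T\}\subsetneq E$.
In both cases the morphisms with support $G$ lie in $A_{j-1}$.
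By Lemma~\ref{lem:support},
\[
 A_j=A_{j-1}\cup\Xi[F_j],
\]
so by induction each $A_j$ is a subpresheaf.
Moreover, $A_{j-1}\cap\Xi[F_j]$ consists of the morphisms into $F_j$ whose support is neither $F_j$ nor $F_j'$.
By \eqref{eq:horn} for the tree $F_j$, this intersection is $\Lambda^{e_T}[F_j]$.
A union of two subpresheaves is their pushout over the intersection, so $A_{j-1}\subseteq A_j$ is a pushout of $\Lambda^{e_T}[F_j]\subseteq\Xi[F_j]$.
Finally, $F_j$ has fewer vertices than $S$ when $j<m$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.7]{HRY}}]\label{thm:main}
The nerve $N_c\colon\Cyc\to\Set^{\Xi^{op}}$ is fully faithful.
For a presheaf $X$ on $\Xi$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is isomorphic to the nerve of a cyclic operad.
\item $X_S\to\hom(\Lambda^e[S],X)$ is bijective for every tree $S$ and every inner edge $e$.
\item $X_S\to\hom(\Sc[S],X)$ is bijective for every tree $S$.
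\end{enumerate}
\end{theorem}
\begin{proof}
Full faithfulness and the equivalence of (i) and (iii) are Proposition~\ref{prop:equivalence}.
Let $e$ be an inner edge of $S$, and suppose that (ii) holds for all trees with fewer vertices than $S$.
By Proposition~\ref{prop:filtration}, the second map in
\[
 X_S\longrightarrow\hom(\Lambda^e[S],X)\longrightarrow\hom(\Sc[S],X)
\]
is bijective.
So the first map is bijective if and only if the composite is.
This shows that (iii) implies (ii), by induction on the number of vertices.
It also shows that (ii) implies (iii), since $\Sc[S]=\Xi[S]$ when $S$ has no inner edge.
\end{proof}

\begin{remark}
In \cite{HRY}, condition (iii) is stated for rooted trees, that is, trees in which each neighborhood is ordered starting from the edge nearest to the first leg.
This is the same condition, because changing the orderings of a tree does not change its isomorphism class.
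\end{remark}

\begin{thebibliography}{99}

\bibitem{Bas} M.~Ba\v{s}i\'c, \emph{On the combinatorics of faces of trees and anodyne extensions of dendroidal sets}, arXiv:1801.09311.

\bibitem{BP} P.~Bonventre and L.~A.~Pereira, \emph{Equivariant dendroidal Segal spaces and $G$-$\infty$-operads}, arXiv:1801.02110.

\bibitem{CM} D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. \textbf{6} (2013), 675--704.

\bibitem{CO} P.-L.~Curien and J.~Obradovi\'c, \emph{A formal language for cyclic operads}, High. Struct. \textbf{1} (2017), 22--55.

\bibitem{DH} B.~Doherty and P.~Hackney, \emph{Models for cyclic infinity operads}, arXiv:2506.15622.

\bibitem{Ell} P.~Elliott, \emph{Homotopy coherent cyclic operads}, Ph.D. thesis, University of Melbourne, 2023.

\bibitem{GK} E.~Getzler and M.~M.~Kapranov, \emph{Cyclic operads and cyclic homology}, Geometry, topology, \& physics, Int. Press, 1995, pp.~167--201.

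\bibitem{Hac} P.~Hackney, \emph{Segal conditions for generalized operads}, arXiv:2208.13852.

\bibitem{HRY} P.~Hackney, M.~Robertson, and D.~Yau, \emph{Higher cyclic operads}, Algebr. Geom. Topol. \textbf{19} (2019), 863--940; arXiv:1611.02591.

\bibitem{HRY20} P.~Hackney, M.~Robertson, and D.~Yau, \emph{Modular operads and the nerve theorem}, Adv. Math. \textbf{370} (2020); arXiv:1906.01144.

\bibitem{MW} I.~Moerdijk and I.~Weiss, \emph{On inner Kan complexes in the category of dendroidal sets}, Adv. Math. \textbf{221} (2009), 343--389.

\bibitem{Moss} S.~Moss, \emph{Another approach to the Kan--Quillen model structure}, arXiv:1506.04887.

\bibitem{Str} M.~Strumila, \emph{Giving daggers to higher cats: generalised quasi operads, astroidal sets, and a surface operad}, Ph.D. thesis, University of Melbourne, 2020.

\bibitem{Web} M.~Weber, \emph{Familial 2-functors and parametric right adjoints}, Theory Appl. Categ. \textbf{18} (2007), 665--732.

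\end{thebibliography}
\end{document}
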